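\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\gen}{\mathsf{g}}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\title{Counting pseudo-Anosovs uniformly over all generating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that pseudo-Anosov mapping classes are exponentially generic at a rate that depends only on the surface and on the number of generators. If $k$ mapping classes generate a non-elementary group, then the proportion of non-pseudo-Anosovs in the ball of radius $R$ is at most $3\exp(-R/(Kk^{N}))$. Here $K$ depends only on the surface, and $N$ is quadratic in its complexity. The polynomial dependence on $k$ is necessary: on the closed surface of genus $\gen\ge 4$ one must have $N\ge \gen-2$, even for generating sets of the whole mapping class group.

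\noindent{\bf MSC classes:} 20F67, 20F69, 57K20
\end{abstract}

\maketitle

\section{Introduction}

A statement about a typical element of a finitely generated group refers to a word metric. Even when the statement is true for every word metric, the scale at which it becomes visible can depend on the generators. This paper is about that scale for the Nielsen--Thurston type of a mapping class.

Let $\Sigma$ be an orientable surface of genus $\gen$ with $\mathsf p$ punctures and complexity $\xi=3\gen-3+\mathsf p\ge1$. We call a finite symmetric set $S\subseteq\Mod(\Sigma)$ \emph{non-elementary} if $\langle S\rangle$ contains two independent pseudo-Anosovs. Symmetric generating sets of $\Mod(\Sigma)$ are the main examples. Write $B_S(R)$ for the ball of radius $R$ in $\langle S\rangle$, and set
\[
\lambda_S:=\lim_{R\to\infty}\big(\#B_S(R)\big)^{1/R},\qquad
\theta_S(R):=\frac{\#\{g\in B_S(R): g\text{ is not pseudo-Anosov}\}}{\#B_S(R)}.
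\]

It was conjectured that $\theta_S(R)\to0$ when $S$ generates $\Mod(\Sigma)$ (see \cite[Conjecture 3.15]{Farb}). I.~Choi proved this in \cite{Choi}, with the bound $K/\sqrt R$ and indeed with superpolynomial decay. L.~Ding and W.~Yang then obtained exponential decay \cite{DY}. All the constants in these results depend on $S$. For instance, they do not provide a radius at which half of the ball is pseudo-Anosov for every generating set of a given size. Our main theorem reduces the dependence on $S$ to a power of its growth rate.

\begin{theorem}\label{thm:main}
There exists $K>0$, depending only on $\Sigma$, such that
\[
\theta_S(R)\le 3\exp\left(-\frac{R}{K\lambda_S^{\,5000\xi^2}}\right)
\]
for every non-elementary set $S\subseteq\Mod(\Sigma)$ and every integer $R\ge0$.
\end{theorem}

Since $\lambda_S\le\#S$, pseudo-Anosovs dominate the ball as soon as its radius exceeds a fixed polynomial in the number of generators. This holds simultaneously for all generating sets of all non-elementary subgroups.

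One may hope for a bound that does not involve $S$ at all. There is no such bound, and the degree of the polynomial has to grow with the surface.

\begin{theorem}\label{thm:slow}
Let $\Sigma$ be closed of genus $\gen\ge4$. There exists $c>0$ such that, for every large $k$, the group $\Mod(\Sigma)$ has a symmetric generating set $S$ with $\#S\le k$ and
\[
\theta_S(R)\ge\frac12\quad\text{for all }R\le ck^{\gen-2},\qquad\quad
\liminf_{R\to\infty}\frac{\log\theta_S(R)}{R}\ge-\frac{\log k}{ck^{\gen-2}}.
\]
\end{theorem}

For these surfaces, then, the worst exponential rate over generating sets of size at most $k$ lies between two negative powers of $k$. The optimal degree is at least linear and at most quadratic in the genus. We do not determine it within this range. We also do not compute $K$, which comes from an argument by contradiction.

\subsection{Context and related results}

Cumplido and Wiest showed that pseudo-Anosovs have positive density in word metric balls \cite{CW}. Exponential genericity was first established for specially constructed generating sets \cite{ChoiExp,DMZ}. After treating all generating sets of $\Mod(\Sigma)$ in \cite{Choi}, Choi extended genericity, without a rate, to acylindrically hyperbolic groups \cite{ChoiAH}.

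The closest predecessor of Theorem \ref{thm:main} is \cite[Corollary 1.1]{DY}. It gives exponential genericity for each fixed non-elementary $S$. That paper also estimates translation lengths and covers all acylindrically hyperbolic groups, which we do not pursue. The arguments of \cite{Choi} and \cite{DY} use the contraction or the divergence of an axis in the word metric of $S$, and this is a source of constants that depend on $S$. Our proof uses neither property.

Uniformity in $S$ is known for several other quantities. Mangahas bounded $\lambda_S$ away from $1$ \cite{Man10} and found pseudo-Anosovs of bounded word length \cite{Man13}. Fujiwara and Tanaka bounded the drift of the simple random walk from below in terms of $\#S$ \cite{FT}. As in \cite{BrF,FT}, we measure distances in the curve graph in units of the joint displacement of $S$. We know of no earlier uniform estimate that forces $\theta_S(R)$ to be small.

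\subsection{Strategy}

The geometric core is Proposition \ref{prop:glue}. It joins any two elements $a,b$ by a short word $f$, in such a way that $U=afb$ comes from boundedly many pairs $(a,b)$ per unit of displacement of $U$ in the curve graph. Connecting words of this kind are familiar from Yang's extension lemma \cite{Yang} and from the separators of Fujiwara and Sela \cite{FS}. Here the length of $f$ determines the degree in Theorem \ref{thm:main}, so we cannot afford high powers of a pseudo-Anosov. Instead we draw $f$ at random, using a measure that rarely sends a given curve to a given curve. Such an $f$ creates large subsurface projections that $a$ and $b$ are unlikely to cancel, and these projections locate $f$ inside $U$.

In Section \ref{sec:generic} we give each element $g$ the weight $\lambda_S^{-\|g\|_S}$. Proposition \ref{prop:glue} becomes a differential inequality in the style of Aizenman and Newman \cite{AN}. It shows that elements of small displacement carry little weight, and from this we deduce that shadows carry little weight. We then cut word geodesics into blocks and dominate the counting measure by a product of independent blocks, which we study as one studies a random walk with Schottky steps (cf.\ \cite{Gou,ChoiExp}).

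Theorem \ref{thm:slow} is proved in Section \ref{sec:slow}. We put almost all generators at one end of a row of handles. A typical word then needs a very long time to reach the other end.

\section{Preliminaries}

A \emph{constant} is a number that depends only on $\Sigma$. Let $(X,d)$ be the curve graph of $\Sigma$. When $\xi=1$ this is the Farey graph, for which the facts below hold as well. By \cite{MM1}, $X$ is $\delta$-hyperbolic, and the pseudo-Anosovs are exactly the mapping classes with positive stable translation length $\tau$. We use hyperbolicity in the form $(x,z)_w\ge\min\{(x,y)_w,(y,z)_w\}-\delta$.

For a pseudo-Anosov $p$, the stabilizer $E(p)$ of its pair of fixed points is virtually cyclic. If $s\notin E(p)$, then $p$ and $sps^{-1}$ are independent and $E(p)\cap E(sps^{-1})$ is finite \cite{BeF}. Note that a non-elementary set is never contained in $E(p)$. We write $\|g\|_S$ for the word norm, and we put
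\[
D(S):=\min_{x}\max_{s\in S}d(x,sx)\ge 1,
\]
where $x$ ranges over curves.

For a set $\Gamma$ of curves, let $\Gamma^\perp$ be the set of curves that have zero intersection number with every member of $\Gamma$. Thus $\Gamma$ fills $\Sigma$ when $\Gamma^\perp=\emptyset$. For $H\subseteq\Mod(\Sigma)$, let $\Fix(H)$ be the set of curves fixed by every element of $H$.

\begin{fact}\label{fact:mod}
The following hold.
\begin{enumerate}
\item (Acylindricity \cite{Bow}) For each $r$ there exist $L,N$ such that, if $d(x,y)\ge L$, then at most $N$ mapping classes move both $x$ and $y$ by at most $r$.
\item (Pure classes \cite{Iva}) There is a torsion-free subgroup $P\le\Mod(\Sigma)$ of finite index such that, for each $h\in P\setminus\{id\}$, we have $\Fix(h)=\Gamma^\perp$ for a nonempty set $\Gamma$, namely the set of curves in the support of $h$.
\item \cite{Fuj} There is a constant $m$ such that $p^m$ and $q^m$ freely generate a free group whenever $p$ and $q$ are independent pseudo-Anosovs.
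\item \cite{Man10} There is a constant $\lambda_0>1$ with $\lambda_S\ge\lambda_0$ for every non-elementary $S$.
\item \cite[Theorem 1.4]{BrF} There is a constant $C$ such that, for every $S$, some $p\in B_S(2)$ has $\tau(p)\ge D(S)-C$.
\end{enumerate}
\end{fact}

By (2), finite subgroups have order at most $[\Mod(\Sigma):P]$. This applies to the stabilizer of a finite filling set of curves.

\begin{fact}\label{fact:chain}
A strictly monotone chain of sets of the form $\Gamma^\perp$ has at most $2\xi+1$ terms. If $\Gamma$ and $\Gamma^\perp$ are nonempty, then $\Gamma^\perp\cap\Gamma^{\perp\perp}$ is a nonempty multicurve.
\end{fact}

Indeed, $b=\Gamma^\perp\cap\Gamma^{\perp\perp}$ is the essential boundary of the possibly disconnected subsurface filled by $\Gamma$. The set $\Gamma^\perp$ consists of $b$ and of all curves in certain components of $\Sigma\setminus b$, of total complexity $c$, say. The integer $2c+\#b\in[0,2\xi]$ increases strictly with $\Gamma^\perp$.

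\subsection{Subsurface projections}

From now on, subsurfaces are connected, essential and not pairs of pants. We allow $\Sigma$ itself, and we give annuli complexity $0$. Let $c(Y)$ be the set of non-peripheral curves in $Y$. For an annulus, both $c(Y)$ and $\partial Y$ stand for the core. A curve \emph{cuts} $Y$ if it is not in $c(Y)^\perp$, or equivalently if its projection $\pi_Y$ to the curve graph of $Y$ is nonempty.

We say that $Y$ is \emph{nested} in $W$, written $Y\subseteq W$, if $c(Y)\subseteq c(W)$. Two subsurfaces that are neither nested nor disjoint \emph{overlap}. Thus $\partial Y$ cuts $W$ exactly when $Y\subsetneq W$ or $Y$ overlaps $W$. Markings are complete and clean, and $d_Y(x,z)$ is the diameter of $\pi_Y(x)\cup\pi_Y(z)$.

\begin{fact}[\cite{MM2,Beh,BKMM}]\label{fact:proj}
There is a constant $M$ such that the following hold for all markings $x,z$.
\begin{enumerate}
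\item Projections of markings and of multicurves have diameter at most $M$.
\item (Bounded geodesic image) If $Y\subsetneq W$ and $d_Y(x,z)>M$, then each geodesic from $\pi_W(x)$ to $\pi_W(z)$ has a vertex $v$ that does not cut $Y$. In particular $d_W(v,\partial Y)\le M$, and $Y$ is nested in a component of $W\setminus v$ or in the annulus about $v$.
\item (Behrstock inequality) If $Y$ and $W$ overlap, then $\min\{d_Y(x,\partial W),d_W(x,\partial Y)\}\le M$.
\item (Product regions) For each $Y$ there is a marking $x'$ with $d_Y(x',z)\le M$ such that, for every $W\not\subseteq Y$, we have $d_W(x',\partial Y)\le M$ if $\partial Y$ cuts $W$, and $d_W(x',x)\le M$ otherwise.
\item (Distance formula) The number of markings $y$ with $d_W(x,y)\le B$ for all $W$ is bounded in terms of $B$ and $\Sigma$.
\end{enumerate}
\end{fact}

Call $Y$ \emph{large} for $(x,z)$ if $d_Y(x,z)>10M$. For such $Y$, items (2) and (3) give
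\begin{align}
\min\{d_W(x,\partial Y),d_W(z,\partial Y)\}&\le M&&\text{if $W$ overlaps $Y$,}\label{eq:end}\\
d_W(x,\partial Y)&\le d_W(x,z)+2M&&\text{if $\partial Y$ cuts $W$.}\label{eq:hull}
\end{align}
A large subsurface $Y\ne\Sigma$ is \emph{$B$-extremal} for $(x,z)$ if $\min\{d_W(x,\partial Y),d_W(z,\partial Y)\}\le B$ whenever $Y\subsetneq W\subsetneq\Sigma$.

\begin{lem}\label{lem:finite}
For markings $x,z$ and a curve $\alpha$, the following numbers are bounded in terms of $B$ and $\Sigma$:
\begin{enumerate}
\item the number of $B$-extremal subsurfaces $Y$ for $(x,z)$ with $d_\Sigma(\alpha,\partial Y)\le B$;
\item the number of curves $\gamma$ such that $d_W(x,\gamma)\le B$ for every $W$ cut by $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For each non-annular $W$, fix a geodesic from $\pi_W(x)$ to $\pi_W(z)$. Given $Y$, we build a chain $\Sigma=W_0\supsetneq W_1\supsetneq\cdots$ ending at $Y$. If $W_i\ne Y$, Fact \ref{fact:proj}(2) gives a vertex $v$ on the geodesic of $W_i$. Let $W_{i+1}$ be the component of $W_i\setminus v$, or the annulus about $v$, in which $Y$ is nested. The vertex $v$ is within $B+M$ of $\alpha$ if $i=0$, and within $B+M$ of an endpoint of the geodesic if $i>0$. Hence there are boundedly many choices at each step, and there are at most $\xi$ steps.

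(2) Apply Fact \ref{fact:proj}(4) to the annulus about $\gamma$ with $z=x$. The marking obtained can be taken to contain $\gamma$ in its base, and all its projections are boundedly close to those of $x$. Now use Fact \ref{fact:proj}(5).
\end{proof}

\section{Diffuse measures and their large subsurfaces}

A finitely supported probability measure $\mu$ on $\Mod(\Sigma)$ is \emph{$\epsilon$-diffuse} if $\mu\{q:q\gamma=\gamma'\}\le\epsilon$ for all curves $\gamma,\gamma'$. We first find such measures on a ball whose radius does not depend on $\epsilon$.

\begin{lem}\label{lem:diffuse}
For each $0<\epsilon<1$ there exists $N=N(\Sigma,\epsilon)$ such that, if $S$ is non-elementary and $\#S\ge N$, then some $\epsilon$-diffuse measure is supported on at most $N$ elements of $B_S(6\xi^2)$.
\end{lem}

\begin{proof}
If $N$ is large, some left coset of $P$ contains a set $Q_0\subseteq S$ of size $\lceil2\epsilon^{-2\xi}\rceil$. Given $Q_i$, suppose that there are curves $\gamma\notin\Fix(Q_i^{-1}Q_i)$ and $\gamma'$ such that $\{q\in Q_i:q\gamma=\gamma'\}$ has at least $\epsilon\#Q_i$ elements. Then we call this set $Q_{i+1}$. The sets $\Fix(Q_i^{-1}Q_i)$ increase strictly, so by Facts \ref{fact:mod}(2) and \ref{fact:chain} the process stops within $2\xi$ steps. The last set $Q$ has at least two elements.

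Fix $q_0\in Q$ and put $H:=q_0^{-1}Q\subseteq P\cap B_S(2)$. For $h$ uniform in $H$ we have
\begin{equation}\label{eq:H}
\mathbb P(h\gamma=\gamma')\le\epsilon\qquad\text{for all $\gamma\notin\Fix(H)$ and all $\gamma'$.}
\end{equation}
Since $H\neq\{id\}$, there is a curve $\beta$ with $\Fix(H)\subseteq\{\beta\}^\perp$.

Put $w_1:=id$. Suppose that $\Gamma_i:=\{w_1\beta,\dots,w_i\beta\}$ does not fill. As $\langle S\rangle$ preserves no multicurve, it does not preserve $\Gamma_i^\perp$. Since $S$ is symmetric, $\Gamma_i^\perp\not\subseteq(s\Gamma_i)^\perp$ for some $s\in S$. We can therefore choose $w_{i+1}=sw_j$, with $j\le i$, so that $\Gamma_{i+1}^\perp\subsetneq\Gamma_i^\perp$. By Fact \ref{fact:chain}, $\Gamma_r$ fills for some $r\le2\xi$.

Let $\mu$ be the law of
\[
q=(w_1h_1w_1^{-1})\cdots(w_rh_rw_r^{-1}),
\]
where the $h_i$ are independent and uniform in $H$. As $\|w_i\|_S\le i-1$, we have $\|q\|_S\le r(r+1)\le6\xi^2$. Also $\#\supp\mu\le(\#Q_0)^{2\xi}$. Given a curve $\gamma$, take the largest $i$ with $w_i^{-1}\gamma\notin\Fix(H)$. It exists because $\Gamma_r$ fills. The later factors fix $\gamma$, so conditioning on the earlier factors and using \eqref{eq:H} gives $\mathbb P(q\gamma=\gamma')\le\epsilon$.
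\end{proof}

Next we show that a sample from a very diffuse measure has large subsurfaces that survive multiplication on both sides. It is convenient to work with sequences. To \emph{refine} a sequence $(\mu_n)$ of probability measures is to pass to a subsequence and condition each $\mu_n$ on a set whose measure is bounded below independently of $n$.

An event whose probability does not tend to $0$ can be made certain by refining. Likewise, a function of $q$ that takes boundedly many values for each $n$ can be made independent of $q$.

\begin{lem}\label{lem:visible}
Let $\mu_n$ be $\epsilon_n$-diffuse, with $\epsilon_n\to0$. After refining, there exist numbers $B,r$, markings $x_n,y_n$, and for each $q\in\supp\mu_n$ a list $F_n(q)$ of $r$ subsurfaces, with the following properties.
\begin{enumerate}
\item No member of $F_n(q)$ is nested in another, and each is large for $(x_n,qy_n)$. If $W$ is nested in no member, then $d_W(x_n,qy_n)\le B$.
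\item For each $K$, taking the supremum over all markings $x',y'$, we have
\[
\lim_{n\to\infty}\ \sup_{x',y'}\ \mu_n\{q: d_Y(x',qy')\le K\text{ for some }Y\in F_n(q)\}=0.
\]
\item Every curve cuts some member of $F_n(q)$.
\end{enumerate}
\end{lem}

\begin{proof}
A \emph{frame} consists of a number $B$, markings $x_n,y_n$ and lists $F_n(q)$, whose length and complexities do not depend on $n$ or $q$, such that $d_W(x_n,qy_n)\le B$ for each $W$ nested in no member of $F_n(q)$. The list $(\Sigma)$ gives a frame. Let $r_j$ be the number of members of complexity $j$. Among all refinements and all their frames, choose one that minimizes $(r_\xi,\dots,r_0)$ lexicographically. We omit the index $n$.

\emph{Proof of (1).} If one member is nested in another with probability not tending to $0$, we refine and delete it. This contradicts minimality.

Suppose next that, for some $K$, the $s$-th member $Y$ satisfies $d_Y(x,qy)\le K$ with probability not tending to $0$. We refine to make this certain. By Fact \ref{fact:proj}(2), every $W\subsetneq Y$ with $d_W(x,qy)>M$ is nested in one of at most $3(K+1)$ proper subsurfaces of $Y$. Replace $Y$ by these, or by nothing if $Y$ is an annulus. After enlarging $B$ and refining, we have a smaller frame, which is again impossible. We have shown:
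\begin{equation}\label{eq:minimal}
\text{in every minimal frame, $d_Y(x,qy)\to\infty$ in probability for each member $Y$.}
\end{equation}
Hence every minimal frame satisfies (1) after refining. By \eqref{eq:hull}, for each member $Y$ we then have
\begin{equation}\label{eq:near}
d_W(x,\partial Y)\le B+2M\quad\text{if $W$ is nested in no member and is cut by $\partial Y$.}
\end{equation}

\emph{Proof of (2).} If (2) fails, then after refining there are $K$, $s$ and markings $x'=x'_n$, $y'=y'_n$ such that $d_Y(x',qy')\le K$ for all $q$, where $Y=Y(q)$ is the $s$-th member. We claim that, after refining and enlarging $B$, we can replace $x$ in the frame by a marking $x''$ with $d_Y(x'',x')\le10M$ for all $q$.

After refining, $Y$ is large for $(x,x')$ either for no $q$ or for all $q$. In the first case take $x''=x$. In the second case, note that each $W\supsetneq Y$ is nested in no member. By \eqref{eq:near}, either $Y=\Sigma$, or $Y$ is $(B+2M)$-extremal for $(x,x')$ and $\partial Y$ is close to $x$ in $X$. By Lemma \ref{lem:finite}(1), $Y$ takes boundedly many values, and we refine so that it is independent of $q$. Let $x''$ be given by Fact \ref{fact:proj}(4) for $x$, $z=x'$ and $Y$. If $W$ is nested in no member, then $d_W(x,x'')\le B+3M$, by \eqref{eq:near} when $\partial Y$ cuts $W$ and directly otherwise. This proves the claim.

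The new frame has the same lists, so it is minimal. Its definition is symmetric under $(q,F(q),x,y)\mapsto(q^{-1},q^{-1}F(q),y,x)$. We may therefore also replace $y$ by a marking $y''$ with $d_Y(qy'',qy')\le10M$. Then $d_Y(x'',qy'')\le K+20M$, contrary to \eqref{eq:minimal}.

\emph{Proof of (3).} Let $\Gamma$ be the union of the sets $c(Y)$ for $Y\in F(q)$. It suffices to show that the probability of $\Gamma^\perp\ne\emptyset$ tends to $0$. If it does not, refine to make this event certain. We will find a curve $\gamma=\gamma(q)$ for which $d_W(x,\gamma)$ and $d_W(qy,\gamma)$ are uniformly bounded over all $W$ cut by $\gamma$.

If the lists are empty, a base curve of $x$ will do. Otherwise take $\gamma\in\Gamma^\perp\cap\Gamma^{\perp\perp}$, and let $W$ be cut by $\gamma$. Since $\gamma\in\Gamma^\perp$, the subsurface $W$ is nested in no member. Since $\gamma\in\Gamma^{\perp\perp}$, we have $c(W)\not\subseteq\Gamma^\perp$, so some member $Y$ is not disjoint from $W$. Hence $\partial Y$ cuts $W$. As $\gamma$ is disjoint from $\partial Y$, \eqref{eq:near} gives $d_W(x,\gamma)\le B+3M$, and so $d_W(qy,\gamma)\le2B+3M$.

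By Lemma \ref{lem:finite}(2), the pair $(q^{-1}\gamma,\gamma)$ takes boundedly many values. This is impossible, because the refined measures are $O(\epsilon_n)$-diffuse.
\end{proof}

\section{Concatenation of mapping classes}

The goal of this section is the following statement.

\begin{prop}\label{prop:glue}
There is a constant $C$ with the following property. Let $S$ be non-elementary and let $G=\langle S\rangle$. Then there exist a curve $x_0$, a number $D\ge\max_{s\in S}d(x_0,sx_0)$, an integer $\ell\le C$ with $\lambda_S^\ell\le C\lambda_S^{100\xi^2}$, and a map $\Phi:G\times G\to G$ such that
\[
\Phi(a,b)\in aB_S(\ell)b\qquad\text{and}\qquad\#\Phi^{-1}(U)\le C\Big(1+\frac{d(x_0,Ux_0)}{D}\Big)
\]
for all $a,b,U\in G$.
\end{prop}

We treat large and bounded joint displacement separately.

\begin{lem}\label{lem:large}
There are constants $D_0,C$ such that, if $S$ is non-elementary and $D=D(S)\ge D_0$, then a map $\Phi$ as above exists with $\ell=82$ and with $x_0$ realizing $D(S)$.
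\end{lem}

\begin{proof}
We take $D_0$ much larger than the constant $\kappa$ of Fact \ref{fact:hyp}. By Fact \ref{fact:mod}(5), some $p\in B_S(2)$ has $D/2\le\tau:=\tau(p)\le2D$. Choose $s\in S\setminus E(p)$ and put $p':=sps^{-1}$. Let $A$ and $A'=sA$ be axes of $p$ and $p'$, with coordinates $\pi$ and $\pi'$ as in Fact \ref{fact:hyp}(2).

Given $a$ and $b$, we look for $i,j\in\{0,10,20\}$ with
\[
|\pi(a^{-1}x_0)-\pi(p^ip'^jbx_0)|\ge4\tau,\qquad
|\pi'(p^{-i}a^{-1}x_0)-\pi'(p'^jbx_0)|\ge4\tau.
\]
For each $j$ the first inequality fails for at most one $i$, and for each $i$ the second fails for at most one $j$. So one of the nine pairs works, and we set $\Phi(a,b):=ap^ip'^jb$.

Fix $U$ and a geodesic $\gamma=[x_0,Ux_0]$. Cut $\gamma$ into pieces of length $D/10$, except for a shorter last piece. Suppose that $\Phi(a,b)=U$ and put $h:=ap^i$. The axes $aA$ and $hA'$ of $hph^{-1}$ and $hp'h^{-1}$ fellow travel subsegments $I$ and $I'$ of $\gamma$ of length at least $3\tau$. Both axes pass within $50D$ of $ax_0$, so the projection of $ax_0$ to $\gamma$ is within $60D$ of both $I$ and $I'$. Hence there are full pieces $J\subseteq I$ and $J'\subseteq I'$, within $200D$ of each other, that $hph^{-1}$ and $hp'h^{-1}$ respectively shift along $\gamma$ by $\pm\tau$, up to a constant error.

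There are $O(1+d(x_0,Ux_0)/D)$ choices of $J$, $J'$ and the two signs. If $D_0$ is large, acylindricity leaves boundedly many possibilities for $(hph^{-1},hp'h^{-1})$ for each choice. This pair determines $h$ up to the finite group $E(p)\cap E(p')$. Finally, $h,i,j$ and $U$ determine $(a,b)$.
\end{proof}

\begin{lem}\label{lem:bounded}
For each $D_0$ there exist $\epsilon,C>0$, depending only on $D_0$ and $\Sigma$, with the following property. Let $Q$ be the support of an $\epsilon$-diffuse measure, and let $x_0$ be a curve with $d(x_0,qx_0)\le D_0$ for all $q\in Q$. Then there is a map $\Phi:\Mod(\Sigma)^2\to\Mod(\Sigma)$ such that
\[
\Phi(a,b)\in aQ^{-1}QQ^{-1}b\qquad\text{and}\qquad\#\Phi^{-1}(U)\le C(\#Q)^3\big(1+d(x_0,Ux_0)\big).
\]
\end{lem}

\begin{proof}
Suppose not, and let $\mu_n$ be a counterexample for $\epsilon=1/n$ and $C=n$. Apply Lemma \ref{lem:visible}; refining only shrinks the supports. For all large $n$ we will construct $\Phi$ with $C$ independent of $n$, which is a contradiction. We omit the index $n$, and \emph{bounded} means bounded independently of $n$. Write $\partial F(q)$ for the set of boundary curves of the members of $F(q)$.

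For each curve $\beta$ fix a marking $m_\beta$ whose base contains $\beta$, and put $o:=m_{x_0}$. By Lemma \ref{lem:visible}(2) we may assume that $d_Y(o,qo)>D_0+10M$ for all $q$ and all $Y\in F(q)$. Then $Y\ne\Sigma$, and $d_\Sigma(x_0,\partial Y)$ is bounded by Fact \ref{fact:proj}(2).

\emph{Step 1. If all members of $F(q)$ are large for a pair of markings $(u,v)$, then they are all $(2B+5M)$-extremal for $(u,v)$.}

Let $Y\in F(q)$ and $Y\subsetneq W\subsetneq\Sigma$. Then $W$ is nested in no member. By Lemma \ref{lem:visible}(3), $\partial W$ cuts some member $Y'$, which must therefore overlap $W$. By \eqref{eq:near}, $d_W(\partial Y,\partial Y')\le2B+4M$. By \eqref{eq:end}, one of $d_W(u,\partial Y')$ and $d_W(v,\partial Y')$ is at most $M$.

\emph{Step 2. Let $q_1,q_2,q_3$ be independent with law $\mu$. With probability bounded away from $0$,}
\begin{equation}\label{eq:cut}
\text{every $Y\in F(q_2)$ is cut both by $\partial F(q_1)$ and by $q_2q_3^{-1}\partial F(q_3)$.}
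\end{equation}

Let $Y_s(q)$ be the $s$-th member of $F(q)$. Say that $(q,q')$ has \emph{left defect $s$} if $\partial F(q')$ does not cut $Y_s(q)$. Say that it has \emph{right defect $s$} if $q'^{-1}\partial F(q')$ does not cut $q^{-1}Y_s(q)$. A pair $(q,q)$ has no defect, because each member overlaps another one by Lemma \ref{lem:visible}(1) and (3).

Suppose that $(p_i,p_j)$ has left defect $s$ for all $1\le i<j\le t$. For $1\le i\le t+1$ put $A_i:=\big(\bigcup_{j\ge i}\partial F(p_j)\big)^\perp$. The set $c(Y_s(p_i))$ lies in $A_{i+1}$ but not in $A_i$. So the $A_i$ increase strictly, and $t\le2\xi$ by Fact \ref{fact:chain}. The same holds for right defects, and for the reverse order of the indices.

By Ramsey's theorem there is thus $N=N(r,\xi)$ such that every sequence of $N$ elements of $\supp\mu$ has three terms with no defect among them. Applying this to $N$ independent samples shows that \eqref{eq:cut} has probability at least $N^{-3}$.

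\emph{Step 3. Definition of $\Phi$.}

Given $a$ and $b$, consider the following two events.
\begin{enumerate}
\item[(i)] Every member of the list $\mathcal F:=F(q_1)\cup q_2q_3^{-1}F(q_3)$ is large for $(q_1a^{-1}o,\ q_2q_3^{-1}bo)$.
\item[(ii)] Every $Y\in F(q_2)$ is large for $(m_\beta,q_2m_{\beta'})$, for all $\beta\in\partial F(q_1)$ and $\beta'\in q_3^{-1}\partial F(q_3)$.
\end{enumerate}
Together they consist of boundedly many requirements of the form ``the members of $F(q_i)$ are large for $(x',q_iy')$'', where $x'$ and $y'$ do not depend on $q_i$. For $i=3$, translate by $q_3q_2^{-1}$ to see this. By Lemma \ref{lem:visible}(2), their probability tends to $1$, uniformly in $a$ and $b$. So for large $n$ and every $(a,b)$ we can choose a triple that satisfies \eqref{eq:cut}, (i) and (ii). We set $\Phi(a,b):=aq_1^{-1}q_2q_3^{-1}b$.

For this triple, the boundary curves of $\mathcal F$ fill $\Sigma$. Indeed, suppose that $\gamma$ is disjoint from all of them. It cuts some $Y\in F(q_2)$. By \eqref{eq:cut}, there are $\beta,\beta'$ as in (ii) such that $\beta$ and $q_2\beta'$ cut $Y$. Both are disjoint from $\gamma$, so $d_Y(m_\beta,q_2m_{\beta'})\le4M$. This contradicts (ii).

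\emph{Step 4. The fibers of $\Phi$.}

Fix $U$ and a triple $(q_1,q_2,q_3)$. Suppose that $\Phi(a,b)=U$ was formed with this triple, and put $h:=aq_1^{-1}$. By (i) and Step 1, all members of $h\mathcal F$ are $(2B+5M)$-extremal for $(o,Uo)$. Their boundaries are boundedly close to $hx_0$, and by Fact \ref{fact:proj}(2) also to a fixed geodesic $[x_0,Ux_0]$. So they are all boundedly close to a single vertex of this geodesic.

By Lemma \ref{lem:finite}(1), there are $O(1+d(x_0,Ux_0))$ possibilities for the list $h\mathcal F$. Since the boundary curves of $\mathcal F$ fill, this list determines $h$ up to boundedly many choices. Finally, $h$ determines $(a,b)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:glue}]
Take $D_0$ from Lemma \ref{lem:large}, then $\epsilon$ from Lemma \ref{lem:bounded}, and then $N$ from Lemma \ref{lem:diffuse}. Suppose that $\#S\ge N$. Let $x_0$ realize $D:=D(S)$. If $D\ge D_0$, use Lemma \ref{lem:large}. Otherwise use Lemmas \ref{lem:diffuse} and \ref{lem:bounded}. In both cases $\ell=100\xi^2$ works.

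If $\#S<N$, apply the previous case to the generating set $B_S(N)$, which has at least $N$ elements. This gives $\ell=100\xi^2N$, and $\lambda_S^\ell\le N^\ell$ is bounded by a constant.
\end{proof}

\section{Uniform genericity of pseudo-Anosovs}\label{sec:generic}

Fix a non-elementary set $S$ and the data of Proposition \ref{prop:glue}. Write $\lambda=\lambda_S$, $|g|=\|g\|_S$ and $B(n)=B_S(n)$. Put $\rho(g):=d(x_0,gx_0)/D$, so that $\rho(g)\le|g|$. Let
\[
\Lambda:=\big\lceil C_1\lambda^{100\xi^2}\big\rceil,
\]
where $C_1\ge100$ is a sufficiently large constant. The sizes $\sigma_n$ of the spheres are submultiplicative, so $\sigma_n\ge\lambda^n$.

\begin{lem}\label{lem:weight}
For $t\ge1$ and $n\ge0$ we have
\[
\sum_{g\in G:\ \rho(g)\le t}\lambda^{-|g|}\le\Lambda t\qquad\text{and}\qquad\#B(n)\le\Lambda^2\lambda^n.
\]
\end{lem}

\begin{proof}
For $0<z<1/\lambda$ and $u\in[0,1]$, put $\psi(u):=\sum_{g\in G}z^{|g|}e^{-u(1+\rho(g))}$. This series and its derivative converge uniformly. If $U=\Phi(a,b)$, then $|U|\le|a|+|b|+\ell$ and $\rho(U)\le\rho(a)+\rho(b)+\ell$. Hence Proposition \ref{prop:glue} gives
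\[
\psi(u)^2\le C(e/z)^\ell\sum_{U\in G}(1+\rho(U))z^{|U|}e^{-u(1+\rho(U))}=-C(e/z)^\ell\,\psi'(u).
\]
So $(1/\psi)'\ge C^{-1}(z/e)^\ell$, and $\psi(u)\le C(e/z)^\ell/u$. Taking $u=1/t$ and $z\uparrow1/\lambda$ proves the first inequality, with $\Lambda_0:=e^2C(e\lambda)^\ell$ in place of $\Lambda$.

For the second we use an averaging argument from \cite{Hut}. The numbers $a_n:=\sigma_n\lambda^{-n}$ are submultiplicative, and $\sum_{j\le n}a_j\le\Lambda_0(n+1)$ by the first inequality. Averaging $\sqrt{a_n}\le(a_j+a_{n-j})/2$ over $0\le j\le n$ gives $a_n\le\Lambda_0^2$. By Fact \ref{fact:mod}(4), $\#B(n)\le\Lambda_0^2\lambda^n/(1-\lambda_0^{-1})$.
\end{proof}

Now set
\[
r:=\Lambda^{23},\qquad L:=\Lambda^{45},\qquad T:=C_2(6rD+4\delta),
\]
where $C_2\ge1$ is the constant of Lemma \ref{lem:margulis}. For $y\in X$ define the shadow
\[
\Sh(y):=\{g\in G:(gx_0,y)_{x_0}\ge T\}.
\]
Let $\nu$ be the symmetric measure with $\nu(g)=\lambda^{-|g|}/L$ for $|g|<L$, and $\nu(g)=0$ otherwise.

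\begin{lem}\label{lem:shadow}
We have $\nu(G)\le\Lambda$ and $\nu\{g:d(x_0,gx_0)\le5T\}\le\Lambda^{-20}$. Moreover, $\nu(\Sh(y))\le\Lambda^{-20}$ for every $y\in X$.
\end{lem}

\begin{proof}
The first two bounds follow from Lemma \ref{lem:weight}, since $5T/D\le\Lambda r$. For the third, we will find many disjoint translates of $\Sh:=\Sh(y)$, which we may assume to be nonempty.

Let $y'\in[x_0,y]$ be at distance $T$ from $x_0$, and let $Z:=\{z\in B(2r):z\Sh\cap\Sh\ne\emptyset\}$. If $z\in Z$ and $g,zg\in\Sh$, then
\[
(zgx_0,y')_{x_0}\ge T-\delta\qquad\text{and}\qquad(zgx_0,zy')_{x_0}\ge T-\delta-2rD.
\]
Thus $(y',zy')_{x_0}\ge T-2\delta-2rD$, which gives $d(y',zy')\le6rD+4\delta$. By Lemma \ref{lem:margulis}, $Z$ lies in a subgroup $E$ that is finite or of the form $E(p)$. If $u,u'\in B(r)$ and $uE\ne u'E$, then $u\Sh$ and $u'\Sh$ are disjoint.

Let $N_j$ be the number of left cosets of $E$ that meet $B(j)$. We claim that $N_j\ge c\lambda^{j-1}$ for all $j\ge1$, with a constant $c>0$. This is clear if $E$ is finite. If $E=E(p)$, then $E\cap P$ is infinite cyclic. Pick $s\in S\setminus E$. By Fact \ref{fact:mod}(3), there is a cyclic subgroup $A$ of bounded index in $E$ such that $A$ and $A':=sAs^{-1}$ generate their free product. So the bipartite graph with an edge from $uA$ to $uA'$ for each $u\in B(j-1)$ is a forest, and it has at least $\#B(j-1)$ vertices. As $uA'$ is determined by $usA$, at least $\#B(j-1)/2$ cosets of $A$ meet $B(j)$. The claim follows.

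Now let $n\ge r$. Translating $\Sh$ by shortest coset representatives gives
\[
\Lambda^2\lambda^n\ \ge\ \#B(n)\ \ge\sum_{g\in\Sh,\ n-r\le|g|<n}N_{n-|g|}\ \ge\ c\lambda^{n-1}\sum_{g\in\Sh,\ n-r\le|g|<n}\lambda^{-|g|}.
\]
The last sum is therefore at most $\lambda\Lambda^2/c\le\Lambda^3$. Adding over $n=r,2r,\dots,L$ yields $\nu(\Sh)\le\Lambda^3/r$.
\end{proof}

\begin{lem}\label{lem:product}
For each $h\in G$ and $k\ge1$,
\[
\nu^{\otimes2k}\{(g_1,\dots,g_{2k}):g_1\cdots g_{2k}h\text{ is not pseudo-Anosov}\}\le10\Lambda^{-k}.
\]
\end{lem}

\begin{proof}
Fix $x,y\in X$ and $h'\in G$, and write $w=g_1\cdots g_kh'$. We first show that
\begin{equation}\label{eq:survive}
d(x_0,wx_0)\ge(x,wx_0)_{x_0}+(x_0,wy)_{wx_0}+2\delta+1
\end{equation}
outside a set of $\nu^{\otimes k}$-measure at most $5\cdot2^k\Lambda^{-3k}$.

Put $u_i:=g_1\cdots g_ix_0$. Call $i$ \emph{good} if the following five conditions hold:
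\[
d(u_{i-1},u_i)>5T;\qquad(v,u_i)_{u_{i-1}}<T\ \text{ for }v\in\{x,x_0\};\qquad(u_{i-1},v')_{u_i}<T\ \text{ for }v'\in\{wx_0,wy\}.
\]
If $i$ is good, then $(v,u_{i-1})_{u_i}>4T$, so $(v,v')_{u_i}\le T+\delta$. Hence
\[
d(v,v')\ge d(v,u_{i-1})+d(u_i,v')+T-2\delta
\]
for all such $v$ and $v'$. It follows that
\begin{align*}
&d(x_0,wx_0)-(x,wx_0)_{x_0}-(x_0,wy)_{wx_0}\\
&\qquad=\tfrac12\big[d(x,wx_0)+d(x_0,wy)-d(x,x_0)-d(wx_0,wy)\big]\ \ge\ T-2\delta,
\end{align*}
and \eqref{eq:survive} holds.

If no index is good, then one of the five conditions fails on a set $I$ of at least $k/5$ indices. Fix the condition and $I$. A failure at $i$ of a condition involving $v$ means that $g_i$ lies in a shadow determined by $g_1,\dots,g_{i-1}$. A failure involving $v'$ means that $g_i^{-1}$ lies in a shadow determined by $g_{i+1},\dots,g_k$. Integrating the variables one at a time in the appropriate order, Lemma \ref{lem:shadow} bounds the measure of this event by $\Lambda^{-20k/5}\Lambda^k$. The same bound holds for the first condition. Summing over the conditions and the sets $I$ proves the assertion about \eqref{eq:survive}.

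Now put $w_1:=g_1\cdots g_k$ and $w_2:=g_{k+1}\cdots g_{2k}h$. With $w_2$ fixed, apply the above to $w=w_1$, $x=w_2^{-1}x_0$ and $y=w_2x_0$. Then do the same with the roles exchanged. Both inequalities hold outside a set of measure at most $10\cdot2^k\Lambda^{-2k}\le10\Lambda^{-k}$. When they hold, Lemma \ref{lem:chain} applies to
\[
x_0,\quad w_1x_0,\quad w_1w_2x_0,\quad w_1w_2w_1x_0,\quad\dots
\]
and gives $\tau(w_1w_2)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\ge2L$ and $k:=\lfloor n/2L\rfloor$. Fix a geodesic word for an element $g$ with $|g|=n$. Each of the $L^{2k}$ tuples $(m_i)\in\{0,\dots,L-1\}^{2k}$ cuts this word as $g=g_1\cdots g_{2k}h$ with $|g_i|=m_i$. For each of these factorizations,
\[
\nu(g_1)\cdots\nu(g_{2k})\lambda^{-|h|}=L^{-2k}\lambda^{-n}.
\]
Summing over the tuples and over the non-pseudo-Anosovs $g$, and using Lemmas \ref{lem:product} and \ref{lem:weight}, we get
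\[
\lambda^{-n}\#\{g:|g|=n,\ g\text{ is not pseudo-Anosov}\}\le10\Lambda^{-k}\sum_{h\in B(n)}\lambda^{-|h|}\le10n\Lambda^{2-n/2L}.
\]
Put $t:=R/\Lambda^{47}$ and suppose that $t\ge1$. We use the last bound for $R/2<n\le R$, and Lemma \ref{lem:weight} for the ball of radius $R/2$. Since $\#B(R)\ge\lambda^R$,
\[
\theta_S(R)\le\Lambda^2\lambda^{-R/2}+10R^2\Lambda^{2-R/4L}=\Lambda^2\lambda^{-t\Lambda^{47}/2}+10t^2\Lambda^{96-t\Lambda^2/4}.
\]
We have $\Lambda\ge100$, and $\log\lambda\ge1/\Lambda$ by Fact \ref{fact:mod}(4). So each term is at most $e^{-t}$. If $t<1$, then $3e^{-t}>1$. In both cases $\theta_S(R)\le3e^{-t}$. It remains to note that $\Lambda^{47}\le(2C_1)^{47}\lambda^{4700\xi^2}$.
\end{proof}

\section{Generating sets with slow convergence}\label{sec:slow}

In this section we prove Theorem \ref{thm:slow}. Put $m:=\gen-2\ge2$ and $b:=12m$. For $k\ge100b$, put $n_0:=\lfloor(k/b)^m/100\rfloor$. We will construct a generating set with at most $3k$ elements, which suffices after rescaling $k$.

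\subsection{A right-angled model}

Let $F_0$ be free of rank $k$, and let $F_1,\dots,F_m$ be free of rank $6$. Let $\mathcal A$ be the right-angled Artin group obtained from their free product by making $F_i$ and $F_j$ commute when $|i-j|\ge2$. The generators of $F_j$ and their inverses are the letters of \emph{level} $j$. There are $b$ letters of positive level. Put $\mathcal H:=\langle F_0,\dots,F_{m-1}\rangle$, and let $\sigma_n$ now denote the size of the $n$-sphere of $\mathcal A$.

We use the normal form theorem \cite{HM}. A word is geodesic if and only if no cancellation can be produced by commuting letters, and geodesic words for the same element differ only by commutations. Call an element \emph{pointed} if each of its geodesic words ends with a letter of level $0$. This last letter is then unique.

A pointed prefix of an element consists of an occurrence of a level $0$ letter, together with all the letters that are forced to precede it. The occurrences of level $0$ letters are totally ordered. Hence \emph{a pointed prefix of a given element is determined by its length}.

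\begin{lem}\label{lem:model}
For $1\le n\le n_0$, at least $99\%$ of the elements of length $n$ are pointed, and at least $95\%$ lie in $\mathcal H$.
\end{lem}

\begin{proof}
Appending a non-cancelling letter of level $0$ shows that $\sigma_{n+1}\ge k\sigma_n$. For every $n\ge1$, at most $b\sigma_{n-1}\le\sigma_n/100$ elements of length $n$ are not pointed.

If $u$ is pointed with last letter $x$, and no geodesic word for $v$ begins with $x^{-1}$, then $uv$ is geodesic. The product and the length of $u$ determine $(u,v)$. Therefore $\sigma_i\sigma_j\le4\sigma_{i+j}$ for all $i,j$.

Let $g\notin\mathcal H$ have length $n$. Choose a geodesic word for $g$ in which the first letter $t$ of level $m$ occurs as early as possible. Either this word begins with a letter of positive level, or it contains a subword $xut$, where $x$ has level $0$ and $u$ uses only the levels $1,\dots,m-1$.

In the second case $u$ uses all of these levels. Indeed, if level $i$ were missing, then the letters of $xu$ of level less than $i$ could be moved past $t$, and $t$ would occur earlier. So the word contains $m$ consecutive letters of positive level. The number of possible $g$ is thus at most
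\[
b\sigma_{n-1}+b^m\sum_{i+j=n-m}\sigma_i\sigma_j\le\big(b/k+4n(b/k)^m\big)\sigma_n\le0.05\,\sigma_n.\qedhere
\]
\end{proof}

\subsection{Realizing the model}

A \emph{syllable} is a nontrivial element of some $F_j$. A product of syllables is \emph{reduced} if no two syllables of the same level can be brought together by commutations. The next lemma combines the construction of generating sets of large girth (cf.\ \cite{Nak}) with the ping-pong argument of Clay, Leininger and Mangahas \cite{CLM}.

\begin{lem}\label{lem:realize}
For each $n$ there is a surjective homomorphism $\mathcal A\to\Mod(\Sigma)$ under which $\mathcal H$ fixes a curve, and which is injective on the set of elements that are reduced products of syllables of length at most $n$.
\end{lem}

\begin{proof}
Cut $\Sigma$ along separating curves into a row of genus one pieces $P_0,\dots,P_{m+1}$, and put $Z_j:=P_j\cup P_{j+1}$. Then $Z_i$ and $Z_j$ overlap if $|i-j|=1$, and are disjoint if $|i-j|\ge2$. Each $Z_j$ contains five curves of Lickorish's system. Every curve of the system occurs in this way, and the twists about them generate $\Mod(\Sigma)$ \cite[Chapter 4]{FM}.

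Fix $j$. Let $\phi$ be supported on $Z_j$ and pseudo-Anosov there. List the five twists as $t_1,t_2,\dots$, with repetitions when $j=0$, so that the list has $\operatorname{rank}F_j-1$ terms. For a large $N$, send a basis of $F_j$ to
\[
\phi^N\qquad\text{and}\qquad\phi^{10niN}\,t_i\,\phi^{10niN}\quad(i=1,2,\dots).
\]
Doing this for every $j$ defines a surjective homomorphism, under which $\mathcal H$ fixes each curve in $P_{m+1}$.

A syllable $h\in F_j$ of length at most $2n$ maps to a product $\phi^{Ne_0}t_{i_1}^{\pm1}\phi^{Ne_1}\cdots t_{i_s}^{\pm1}\phi^{Ne_s}$ in which all the $e_l$ are nonzero. On the boundary of the curve graph of $Z_j$, each $t_i^{\pm1}$ moves the fixed pair of $\phi$ off itself. By Lemma \ref{lem:chain}, $d_{Z_j}(o,ho)\to\infty$ as $N\to\infty$, where $o$ is a fixed marking. Put $B:=M+\max_{|i-j|=1}d_{Z_j}(o,\partial Z_i)$. Choose $N$ so that $d_{Z_j}(o,ho)>2B$ for all these finitely many syllables.

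Let $w=h_1\cdots h_s$ be a reduced product of such syllables, with $h_1\in F_j$. We show by induction on $s$ that $d_{Z_j}(o,wo)>B$. Let $w'$ be what remains of $h_2\cdots h_s$ after deleting the initial syllables whose level differs from $j$ by at least $2$. The deleted syllables do not change projections to $Z_j$, so $d_{Z_j}(h_1o,wo)=d_{Z_j}(o,w'o)$. It suffices to bound this by $B$.

If $w'$ is empty, the bound is clear. Otherwise $w'$ begins at a level $i=j\pm1$, since $w$ is reduced. By induction $d_{Z_i}(\partial Z_j,w'o)>M$. Fact \ref{fact:proj}(3) then gives $d_{Z_j}(\partial Z_i,w'o)\le M$, as required.

In particular, $w$ has nontrivial image. If $u\ne v$ are reduced products of syllables of length at most $n$, then the reduced form of $u^{-1}v$ is such a $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
Apply Lemma \ref{lem:realize} with $n=n_0+1$, and let $S$ be the image of the set of letters. Then $\#S\le2k+b\le3k$. For $R\le n_0$, the $R$-ball of $\mathcal A$ maps bijectively onto $B_S(R)$. Lemma \ref{lem:model} gives $\theta_S(R)\ge0.95$ in this range. We also get $\sigma_{n_0}\ge\lambda_S^{n_0}$.

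Fix a letter $y$ of level $1$. Let $V$ be the set of pointed elements of $\mathcal H$ of length $n_0$ that have no geodesic word beginning with $y^{-1}$. By Lemma \ref{lem:model}, $\#V\ge\sigma_{n_0}/2$. The products $(yv_1)\cdots(yv_s)$ with $v_i\in V$ are geodesic and lie in $\mathcal H$. They are distinct, since each $(yv_1)\cdots(yv_i)$ is a pointed prefix.

No syllable of the reduced form meets two of the blocks $yv_i$. For level $0$, this is because of the letter $y$. A letter of level $j\ge1$ is followed in its own block by a letter of level $j-1$, because the block is pointed. Hence these products have distinct images in $\Mod(\Sigma)$.

So $B_S(s(n_0+1))$ contains at least $(\lambda_S^{n_0}/2)^s$ elements that fix a curve. Therefore
\[
\liminf_{R\to\infty}\frac{\log\theta_S(R)}{R}\ge-\frac{\log(2\lambda_S)}{n_0+1}\ge-\frac{\log(6k)}{n_0+1}.\qedhere
\]
\end{proof}

\appendix

\section{Chains, shifts and axes in hyperbolic spaces}

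We begin with the usual local-to-global principle, which holds in any $\delta$-hyperbolic space.

\begin{lem}\label{lem:chain}
Given points $y_0,\dots,y_n$, put $c_0=c_n=0$ and $c_i=(y_{i-1},y_{i+1})_{y_i}$ for $0<i<n$. If $a>0$ and $d(y_i,y_{i+1})\ge c_i+c_{i+1}+2\delta+a$ for all $i$, then $d(y_0,y_n)\ge an$.
\end{lem}

\begin{proof}
We show by induction that $(y_0,y_{i+1})_{y_i}\le c_i+\delta$. This is clear for $i=0$. If it holds for $i$, then $(y_0,y_i)_{y_{i+1}}>c_{i+1}+\delta$, and hyperbolicity forces $(y_0,y_{i+2})_{y_{i+1}}\le c_{i+1}+\delta$. Hence $d(y_0,y_{i+1})\ge d(y_0,y_i)+d(y_i,y_{i+1})-2c_i-2\delta$, and we sum over $i$.
\end{proof}

The next statements are standard consequences of thin triangles and tree approximation \cite{GH}.

\begin{fact}\label{fact:hyp}
There is $\kappa\ge\delta+1$, depending only on $\delta$, such that the following hold.
\begin{enumerate}
\item Suppose that an isometry $g$ moves both ends of a geodesic $\gamma:[0,L]\to X$ by at most $r$. Then there is a \emph{shift} $\sigma(g)\in[-r,r]$ with $d(g\gamma(t),\gamma(t+\sigma(g)))\le\kappa$ for all $t\in[2r,L-2r]$.
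\item A loxodromic $p$ has an \emph{axis}: a $(1,\kappa)$-quasigeodesic $A:\mathbb R\to X$ with $d(p^iA(t),A(t+i\tau(p)))\le\kappa$ for all $i,t$. Let $\pi(x)$ be the parameter of a point of $A$ that is nearest to $x$, up to an error of $1$. Then
\[
|\pi(p^ix)-\pi(x)-i\tau(p)|\le\kappa\qquad\text{and}\qquad d(x,A)\le d(x,px)+\kappa,
\]
the latter provided that $\tau(p)\ge\kappa$. If $|\pi(x)-\pi(z)|>\kappa$, then $[x,z]$ has a subsegment $I$ that $\kappa$-fellow travels the part of $A$ between $\pi(x)$ and $\pi(z)$. Moreover, the nearest point projection of $A$ to $[x,z]$ lies within $\kappa$ of $I$.
\end{enumerate}
\end{fact}

Our last lemma is of Margulis type. It is close to Delzant's weak acylindricity (see \cite[Section 4]{FT}).

\begin{lem}\label{lem:margulis}
There is a constant $C_2\ge1$ with the following property. Let $r\ge1$, and let $x,y\in X$ satisfy $d(x,y)\ge C_2r$. If every element of $Z\subseteq\Mod(\Sigma)$ moves both $x$ and $y$ by at most $r$, then $\langle Z\rangle$ is finite or lies in $E(p)$ for a pseudo-Anosov $p$.
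\end{lem}

\begin{proof}
Let $L_0$ and $N$ be the acylindricity constants for the distance $101\kappa$. Pick points $u,v$ in the middle of $[x,y]$ with $d(u,v)=L_0$. By Fact \ref{fact:hyp}(1), if $C_2$ is large, then every element $g$ of $Z$-length at most $N^2$ acts as a shift by $\sigma(g)$, up to an error $\kappa$, on the part of $[x,y]$ within $10N^2r$ of $[u,v]$.

Suppose that $|\sigma(g)|\le100\kappa$ for all $g$ of $Z$-length at most $N$. By acylindricity, the ball of radius $N$ in $\langle Z\rangle$ then has at most $N$ elements. So $\langle Z\rangle$ is finite.

Otherwise, some $p$ of $Z$-length at most $N$ has $|\sigma(p)|>100\kappa$. Then $d(u,pu)\ge99\kappa$ and $(p^{-1}u,pu)_u\le2\kappa$, so $p$ is pseudo-Anosov by Lemma \ref{lem:chain}. For $z\in Z$, the commutators $zp^iz^{-1}p^{-i}$ with $0\le i\le N$ move $u$ and $v$ by at most $4\kappa$. Two of them must coincide. Hence $z$ commutes with a nonzero power of $p$, and $z\in E(p)$.
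\end{proof}

\begin{thebibliography}{BKMM12}

\bibitem[AN84]{AN} M. Aizenman and C. M. Newman, \emph{Tree graph inequalities and critical behavior in percolation models}, J. Stat. Phys. 36 (1984).

\bibitem[Beh06]{Beh} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).

\bibitem[BKMM12]{BKMM} J. Behrstock, B. Kleiner, Y. Minsky and L. Mosher, \emph{Geometry and rigidity of mapping class groups}, Geom. Topol. 16 (2012).

\bibitem[BF02]{BeF} M. Bestvina and K. Fujiwara, \emph{Bounded cohomology of subgroups of mapping class groups}, Geom. Topol. 6 (2002).

\bibitem[Bow08]{Bow} B. Bowditch, \emph{Tight geodesics in the curve complex}, Invent. Math. 171 (2008).

\bibitem[BF21]{BrF} E. Breuillard and K. Fujiwara, \emph{On the joint spectral radius for isometries of non-positively curved spaces and uniform growth}, Ann. Inst. Fourier 71 (2021).

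\bibitem[Cho24a]{ChoiExp} I. Choi, \emph{Pseudo-Anosovs are exponentially generic in mapping class groups}, Geom. Topol. 28 (2024).

\bibitem[Cho24b]{Choi} I. Choi, \emph{Counting pseudo-Anosovs as weakly contracting isometries}, arXiv:2408.00603.

\bibitem[Cho25]{ChoiAH} I. Choi, \emph{Acylindrically hyperbolic groups and counting problems}, arXiv:2504.20985.

\bibitem[CLM12]{CLM} M. Clay, C. Leininger and J. Mangahas, \emph{The geometry of right-angled Artin subgroups of mapping class groups}, Groups Geom. Dyn. 6 (2012).

\bibitem[CW18]{CW} M. Cumplido and B. Wiest, \emph{A positive proportion of elements of mapping class groups is pseudo-Anosov}, Bull. Lond. Math. Soc. 50 (2018).

\bibitem[DMZ24]{DMZ} L. Ding, D. Mart\'inez-Granado and A. Zalloum, \emph{Growth tightness and genericity for word metrics from injective spaces}, arXiv:2407.02378.

\bibitem[DY26]{DY} L. Ding and W. Yang, \emph{Growth gaps and exponential genericity in acylindrically hyperbolic groups}, arXiv:2607.25578.

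\bibitem[Far06]{Farb} B. Farb, \emph{Some problems on mapping class groups and moduli space}, Proc. Sympos. Pure Math. 74, Amer. Math. Soc., 2006.

\bibitem[FM12]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem[Fuj15]{Fuj} K. Fujiwara, \emph{Subgroups generated by two pseudo-Anosov elements in a mapping class group. II. Uniform bound on exponents}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem[FS23]{FS} K. Fujiwara and Z. Sela, \emph{The rates of growth in a hyperbolic group}, Invent. Math. 233 (2023).

\bibitem[FT26]{FT} K. Fujiwara and R. Tanaka, \emph{Drift and joint minimal displacement for groups acting on hyperbolic spaces}, arXiv:2610.19787.

\bibitem[GH90]{GH} \'E. Ghys and P. de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Birkh\"auser, 1990.

\bibitem[Gou22]{Gou} S. Gou\"ezel, \emph{Exponential bounds for random walks on hyperbolic spaces without moment conditions}, Tunis. J. Math. 4 (2022).

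\bibitem[HM95]{HM} S. Hermiller and J. Meier, \emph{Algorithms and geometry for graph products of groups}, J. Algebra 171 (1995).

\bibitem[Hut19]{Hut} T. Hutchcroft, \emph{Self-avoiding walk on nonunimodular transitive graphs}, Ann. Probab. 47 (2019).

\bibitem[Iva92]{Iva} N. V. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem[Man10]{Man10} J. Mangahas, \emph{Uniform uniform exponential growth of subgroups of the mapping class group}, Geom. Funct. Anal. 19 (2010).

\bibitem[Man13]{Man13} J. Mangahas, \emph{A recipe for short-word pseudo-Anosovs}, Amer. J. Math. 135 (2013).

\bibitem[MM99]{MM1} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999).

\bibitem[MM00]{MM2} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. 10 (2000).

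\bibitem[Nak14]{Nak} K. Nakamura, \emph{The girth alternative for mapping class groups}, Groups Geom. Dyn. 8 (2014).

\bibitem[Yan19]{Yang} W. Yang, \emph{Statistically convex-cocompact actions of groups with contracting elements}, Int. Math. Res. Not. (2019).

\end{thebibliography}

\end{document}
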